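\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\LL}{\mathsf{L}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\VL}{\mathrm{VL}}
\newcommand{\VSL}{\mathrm{VSL}}
\newcommand{\Vzero}{\mathrm{V}^0}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\move}{\mathsf{move}}
\newcommand{\Step}{\mathit{Step}}
\newcommand{\parent}{\mathit{parent}}

\title{\textbf{A Short Logspace-Constructive Proof of $\LL=\SL$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buss, Dhayal, Kabanets, Kolokolova and Mouli showed that the bounded
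arithmetic theory $\VL$ proves Reingold's theorem $\LL=\SL$, and hence that
$\VL=\VSL$. We give a short, self-contained proof of their result.

We use Reingold's graphs, but we never prove that they expand. Instead, we
carry one probability distribution from the last graph back to the first,
halving its Dirichlet form at every stage. The final distribution varies so
slowly that no edge can leave the set of explored vertices. The argument needs
no family of expanders and no form of Cheeger's inequality. Its only
spectral ingredient is a single fixed polynomial identity.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The class $\SL$ of Lewis and Papadimitriou~\cite{LP} consists of the problems
that reduce in logspace to connectivity in undirected graphs.
Reingold~\cite{Rei} gave a deterministic logspace algorithm for this problem,
so $\LL=\SL$. A second algorithm is due to Rozenman and Vadhan~\cite{RV}.
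This paper is about proving such an algorithm correct with concepts that are
themselves computable in logspace.

\paragraph{Logspace reasoning in bounded arithmetic.}
The theory $\VL$~\cite{CN}, which goes back to Zambella~\cite{Zam}, makes this
restriction precise. Its characteristic axiom lets one follow a path in a graph
of out-degree one. The theory $\VSL$ instead postulates that undirected
graphs have connected components. Kolokolova~\cite{Kol} and Cook and
Nguyen~\cite{CN} asked whether the theories for $\LL$ and $\SL$ coincide. The
answer was given by Buss, Dhayal, Kabanets, Kolokolova and Mouli.

\begin{theorem}[Main theorem, informal; \cite{BDKKM}]\label{thm:informal}
The equality $\LL=\SL$ is provable in $\VL$, and the theories $\VL$ and $\VSL$
are equal.
\end{theorem}

\paragraph{The difficulty of formalizing $\LL=\SL$.}
The usual proofs show that a connected graph has a noticeable spectral gap, and
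then amplify the gap. This plan is costly in $\VL$ for three reasons.
First, the initial gap must be established. For this, \cite{BDKKM} uses Mihail's
version of Cheeger's inequality~\cite{Mih}, as formalized in~\cite{BKKK}.
Second, a bound on the gap is a statement about all vectors, so $\VL$ cannot
apply induction to it directly. Third, one cannot pass to a connected component
before components are known to exist. In~\cite{BDKKM} this is handled by
rewiring the graph into a connected one. Since that proof follows Rozenman and
Vadhan, it also needs an infinite family of expanders whose expansion is
provable in $\VL$. Such a family is the main result of~\cite{BKKK}.

\paragraph{Our main result.}
We prove Theorem~\ref{thm:informal} in full without any of these ingredients.
The formal statements are Theorems~\ref{thm:main} and~\ref{thm:equal}. From the
literature we take only the textbook facts about $\VL$ stated in
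Section~\ref{sec:BA}.

\paragraph{Our techniques.}
Let $X_0,\dots,X_k$, with $k=O(\log n)$, be the graphs obtained from the input
by repeated powering and zig-zag products. The \emph{loss} of a vector $f$ is
$\|f\|^2-\|Wf\|^2$, where $W$ is one step of the random walk. Given a
distribution on $X_{i+1}$, project it to $X_i$ and take at most seven random
steps. A telescoping sum shows that some number of steps leaves at most half of
the original loss. After $k$ rounds we have a distribution on $X_0$ that lives
on explored vertices and is almost constant across every edge. It follows that
the explored vertices form a whole component.

Nothing here assumes that the graph is connected. The entire descent uses
$O(\log n)$ random bits, so $\VL$ defines the distributions by counting, and
every induction is on a formula with only bounded number quantifiers. The
zig-zag product uses one expander of constant size, and its expansion is
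expressed by an identity that follows from the ring laws. We have not tried to
keep the constants small.

\paragraph{Related work.}
The graphs $X_i$, and their evaluation with constant memory per level, are
Reingold's~\cite{Rei}. They rest on the zig-zag product of Reingold, Vadhan and
Wigderson~\cite{RVW}, which we use in the form given for consistently labeled
digraphs by Reingold, Trevisan and Vadhan~\cite{RTV}. The four-term expansion in
Theorem~\ref{thm:halve} is from~\cite{RTV}, and is based on a matrix
decomposition from~\cite{RV}. The fixed expander is the polynomial construction
in~\cite{RVW}; see also~\cite{AGHP}.

The loss is a standard Dirichlet form, used for example by Mihail~\cite{Mih}.
It and related weights appear in work on space-bounded
derandomization~\cite{BRRY,APPSV,CHLTW,CDG}. The authors of~\cite{BDKKM}
suggested that Reingold's proof might be formalized by combining~\cite{RTV} with
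the Cheeger--Mihail inequality, and they singled out the logspace evaluation as
the likely obstacle. What we add is the descent of a single distribution, which
replaces the spectral gap argument, and a short verification of the evaluation
in $\VL$. We know of no proof of Theorem~\ref{thm:informal} earlier than ours
other than that of~\cite{BDKKM}.

\paragraph{Remainder of the paper.}
Section~\ref{sec:prelim} defines the loss, the fixed expander and the graph
product. Section~\ref{sec:proof} proves $\LL=\SL$. These two sections involve no
logic. Section~\ref{sec:VL} carries out the same proof in $\VL$ and deduces
$\VL=\VSL$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and loss}

Let $[n]=\{0,\dots,n-1\}$. A \emph{vector} on a finite set $V$ is a function
$f\colon V\to\mathbb Q$. We scale the squared norm so that the uniform
distribution has norm one:
\[
  \|f\|^2 ~=~ |V|\sum_{x\in V}f(x)^2 .
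\]
A linear map $M$ is a \emph{contraction} if $\|Mf\|^2\le\|f\|^2$ for all $f$.
A permutation $\pi$ of $V$ acts on vectors by $(\pi f)(\pi x)=f(x)$, and this
preserves the norm. Expanding squares gives
\begin{equation}\label{eq:var}
  \frac1m\sum_{j<m}\|f_j\|^2-\Bigl\|\frac1m\sum_{j<m}f_j\Bigr\|^2
  ~=~\frac1{m^2}\sum_{j<l<m}\|f_j-f_l\|^2~\ge~0 .
\end{equation}
Hence averages of contractions, like products of contractions, are contractions.

\begin{definition}[Labeled graph, loss]
Let $A$ be a finite set of \emph{letters}. An \emph{$A$-graph} on $V$ assigns to
each $a\in A$ a permutation $\pi_a\colon x\mapsto x\cdot a$ of $V$. A word acts
by applying its letters from left to right. The \emph{walk operator} of the
graph and the \emph{loss} of a vector $f$ are
\[
  W=\frac1{|A|}\sum_{a\in A}\pi_a
  \qquad\text{and}\qquad
  \Delta(f)=\|f\|^2-\|Wf\|^2 .
\]
\end{definition}

\begin{lemma}\label{lem:flat}
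Suppose some letter acts as the identity. Then for all $f$, $x$ and $a$,
\[
  |V|\,\bigl(f(x)-f(x\cdot a)\bigr)^2~\le~|A|^2\,\Delta(f).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:var} to the vectors $\pi_af$, one of which is $f$. The left side
is $\Delta(f)$, so $\|\pi_af-f\|^2\le|A|^2\Delta(f)$. The entry of $\pi_af-f$ at
$x\cdot a$ is $f(x)-f(x\cdot a)$.
\end{proof}

\subsection{One fixed expander}

Let $\FF$ be the field with $64$ elements. From now on,
\[
  B=\FF^2,\qquad A=B\times B,\qquad D=A^8 .
\]
Thus $|A|=2^{24}$. An element of $D$ is both a word of eight letters and an
element of the additive group $\FF^{32}$. Define $h\colon B\to D$ by
\[
  h(\alpha,\beta)=(\beta,\beta\alpha,\beta\alpha^2,\dots,\beta\alpha^{31}).
\]
On vectors over $D$, let $H$ be the average of the translations by $h(b)$ for
$b\in B$. Let $J$ be the average of all translations, so that $J$ replaces each
entry by the mean of the entries. Put $K=2H-J$.

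\begin{lemma}\label{lem:K}
$K$ is a contraction.
\end{lemma}

\begin{proof}
Fix a nontrivial additive character $\psi\colon\FF\to\{1,-1\}$. The characters
$\chi_\xi(w)=\psi(\sum_{j<32}\xi_jw_j)$, for $\xi\in\FF^{32}$, form an
orthogonal basis. Translation by $w$ multiplies $\chi_\xi$ by $\chi_\xi(w)$.
So $H$ multiplies $\chi_\xi$ by the average over $\alpha,\beta$ of
$\psi(\beta\sum_j\xi_j\alpha^j)$. This average is the fraction of
$\alpha\in\FF$ with $\sum_j\xi_j\alpha^j=0$.

If $\xi\ne0$, the fraction is at most $31/64$ and $J\chi_\xi=0$. If $\xi=0$,
both $H$ and $J$ fix $\chi_\xi$. In either case
$K\chi_\xi=\kappa_\xi\chi_\xi$ for a rational $\kappa_\xi\in[0,1]$. By
Parseval's identity, every vector $z$ on $D$ satisfies
\begin{equation}\label{eq:sos}
  \|z\|^2-\|Kz\|^2
  ~=~\sum_\xi(1-\kappa_\xi^2)\Bigl(\sum_{w}\chi_\xi(w)z(w)\Bigr)^2 ,
\end{equation}
and the right side is nonnegative.
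\end{proof}

\subsection{The zig-zag product}

The next operation is the zig-zag product of the eighth power of a graph with
the fixed expander.

\begin{definition}
Let $X$ be an $A$-graph on $V$. The $A$-graph $X'$ on $V\times D$ is given by
\begin{equation}\label{eq:zigzag}
  (x,w)\cdot(b,b')~=~\bigl(x\cdot w',\;w'+h(b')\bigr),
  \qquad\text{where } w'=w+h(b).
\end{equation}
\end{definition}

The map \eqref{eq:zigzag} is a composition of three permutations: translation
of the second coordinate by $h(b)$, the map
$R\colon(x,w)\mapsto(x\cdot w,w)$, and translation by $h(b')$. So $X'$ is indeed
an $A$-graph. Let $H$, $J$ and $K$ act on vectors over $V\times D$ by acting
separately on each set $\{x\}\times D$. They remain contractions. Averaging over
$b$ and $b'$ shows that the walk operator of $X'$ is $HRH$.

\section{A descent proof of \texorpdfstring{$\LL=\SL$}{L=SL}}\label{sec:proof}

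\subsection{One application of the product}

The \emph{marginal} of a vector $f$ on $V\times D$ is the vector
$\bar f(x)=\sum_wf(x,w)$ on $V$.

\begin{theorem}\label{thm:halve}
Let $X$ be an $A$-graph on $V$ with walk operator $W$ and loss $\Delta$, and let
$\Delta'$ be the loss in $X'$. For every vector $f$ on $V\times D$ there is an
$\ell\in\{0,\dots,7\}$ such that
\[
  \Delta(W^\ell\bar f)~\le~\tfrac12\,\Delta'(f).
\]
\end{theorem}

\begin{proof}
We have $(Jf)(x,w)=\bar f(x)/|D|$, and so $\|Jf\|^2=\|\bar f\|^2$. The marginal
of $RJf$ is the average, over $w\in A^8$, of the image of $\bar f$ under the word
$w$. This average is $W^8\bar f$. Hence, in the same way,
$\|JRJf\|^2=\|W^8\bar f\|^2$.

Since $H=(J+K)/2$, the operator $HRH$ is the average of the four contractions
$JRJ$, $JRK$, $KRJ$ and $KRK$. By \eqref{eq:var},
\[
  \|HRHf\|^2~\le~\tfrac14\|JRJf\|^2+\tfrac34\|f\|^2 .
\]
Together with $\|f\|^2\ge\|Jf\|^2$, this gives
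\[
  4\Delta'(f)~\ge~\|f\|^2-\|JRJf\|^2
  ~\ge~\|\bar f\|^2-\|W^8\bar f\|^2
  ~=~\sum_{\ell<8}\Delta(W^\ell\bar f).
\]
Take the smallest of the eight terms.
\end{proof}

\subsection{Iterating the product}

Let $G$ be an undirected graph on $[n]$ with edge relation $E$, and let
$s\in[n]$. We may assume that every vertex has a self-loop. Paths are allowed to
repeat vertices.

Define an $A$-graph $X_0$ on $V_0=[n]\times[n]$ as follows. One fixed letter, the
\emph{shift}, sends $(u,v)$ to $(u,v+1\bmod n)$. A second, the \emph{swap}, sends
$(u,v)$ to $(v,u)$ if $E(u,v)$ holds, and fixes $(u,v)$ otherwise. The swap is a
permutation because $E$ is symmetric. All other letters act as the identity.

Let $r$ be the binary length of $n$, so $n<2^r\le2n$, and put $k=8r+50$. For
$i<k$ let $X_{i+1}=X_i'$. The graph $X_i$ has vertex set $V_i=V_0\times D^i$, and
we write $W_i$ and $\Delta_i$ for its walk operator and loss. An element of
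$V_i$, for $i\le k$, is a \emph{state} of \emph{height}~$i$. The \emph{position}
of the state $((u,v),w_1,\dots,w_i)$ is the vertex $u$ of $G$. The initial state
is $x_0=(s,0)$.

An \emph{instruction} is a letter, a symbol $\push_w$ with $w\in D$, or the
symbol $\pop$. A letter acts on a state of height $i$ as it does in $X_i$. The
other instructions act by
\[
  x\cdot\push_w=(x,w),\qquad (x,w)\cdot\pop=x .
\]
A \emph{program} is a list of at most $9k$ instructions which, started at height
$0$, keeps the height between $0$ and $k$. Its \emph{shape} is obtained by
replacing every letter by $\move$ and every $\push_w$ by $\push$. The
\emph{height} of a shape is its number of pushes minus its number of pops.

For a shape $\theta$ of height $i$, let $f_\theta$ be the distribution on $V_i$
of $x_0\cdot p$, where $p$ is a uniformly random program of shape $\theta$. The
instructions of $p$ are independent. Therefore, whenever the extended sequence
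is a shape,
\begin{equation}\label{eq:shapes}
  f_{\theta\,\move}=W_if_\theta,\qquad
  f_{\theta\,\pop}=\overline{f_\theta},\qquad
  f_{\theta\,\push}(x,w)=f_\theta(x)/|D| .
\end{equation}

\begin{lemma}\label{lem:descent}
There is a shape $\theta$ of height $0$ such that
$|f_\theta(x)-f_\theta(x\cdot a)|\le1/(2n^4)$ for all $x\in V_0$ and $a\in A$.
\end{lemma}

\begin{proof}
We show by induction on $j\le k$ that
\begin{equation}\label{eq:descent}
  \text{some shape $\theta$ of height $k-j$ and length at most $k+8j$ has }
  \Delta_{k-j}(f_\theta)\le n^2\,2^{-j}.
\end{equation}
For $j=0$ take $\theta=\push^k$. The point mass at $x_0$ has squared norm $n^2$,
and pushes preserve the norm. So $\Delta_k(f_\theta)\le\|f_\theta\|^2=n^2$. If
$\theta$ works for $j<k$, then by Theorem~\ref{thm:halve} and \eqref{eq:shapes},
one of the shapes $\theta\,\pop\,\move^\ell$ with $\ell<8$ works for $j+1$.

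For $j=k$, Lemma~\ref{lem:flat} gives
$(f_\theta(x)-f_\theta(x\cdot a))^2\le2^{48-k}=2^{-8r-2}\le1/(4n^8)$.
\end{proof}

\subsection{Running programs and proving \texorpdfstring{$\LL=\SL$}{L=SL}}

We execute programs by unfolding \eqref{eq:zigzag} on a stack. A
\emph{configuration} $(x\mid q)$ consists of a state $x$ and a list $q$ of at
most $17k$ instructions. It occupies $O(\log n)$ bits.

\begin{algorithm}\label{alg:step}
The map $\Step$ acts on a configuration $(x\mid c\,q)$, whose first instruction
is $c$, as follows.
\begin{enumerate}
\item If $c$ is a letter $(b,b')$ and $x=(y,w)$ has positive height, let
$w'=w+h(b)$ and go to
\[
  (\,y\mid w'\;\push_{w'+h(b')}\;q\,).
\]
The new list begins with the eight letters of $w'$.
\item If $c$ is a push, a pop, or a letter at height $0$, go to
$(x\cdot c\mid q)$.
\end{enumerate}
If the list is empty, or if these rules do not produce a configuration, $\Step$
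changes nothing.
\end{algorithm}

Only a swap at height $0$ can change the position. So in each step the position
stays put or moves along an edge of $G$. Let $T_i=(9\cdot8^i-2)/7$, so that
$T_0=1$ and $T_{i+1}=8T_i+2$. Let $T=9kT_k$.

\begin{lemma}\label{lem:run}
\leavevmode
\begin{enumerate}
\item[\rm(a)] If $i\le k$, $x\in V_i$, $a\in A$ and $|a\,q|+8i\le17k$, then
$\Step^{T_i}(x\mid a\,q)=(x\cdot a\mid q)$.
\item[\rm(b)] For every program $p$, the state of $\Step^T(x_0\mid p)$ is
$x_0\cdot p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use induction on $i$. The case $i=0$ is rule~2. At height $i+1$, let
$x=(y,w)$ and $a=(b,b')$. Rule~1 lowers the height by one and lengthens the list
by eight, so the length condition still holds. By eight uses of the induction
hypothesis, the next $8T_i$ steps lead to
$(y\cdot w'\mid\push_{w'+h(b')}\,q)$. After one more step,
\begin{equation}\label{eq:run}
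  \Step^{T_{i+1}}\bigl((y,w)\mid(b,b')\,q\bigr)
  ~=~\bigl((y\cdot w',\,w'+h(b'))\mid q\bigr).
\end{equation}
By \eqref{eq:zigzag}, this is $(x\cdot a\mid q)$.

For (b), note that $|p|+8k\le17k$, so (a) applies to each letter of $p$ in turn.
By induction on $j$, if $p=p'q$ with $|p'|=j$, then the run reaches
$(x_0\cdot p'\mid q)$ within $jT_k$ steps. Once the list is empty, the
configuration no longer changes.
\end{proof}

Now run every program for $T$ steps from $x_0$, one program after another, and
list the positions of all configurations that occur as $u_0,u_1,u_2,\dots$.
This list has polynomial length. We have $u_0=s$, and each later $u_t$ either
equals $s$ or is adjacent to $u_{t-1}$. Let $C$ be the set of vertices in the
list.

\begin{theorem}\label{thm:component}
The set $C$ contains $s$, and
\begin{enumerate}
\item[\rm(a)] every $v\in C$ is the end of a path of length $n-1$ from $s$;
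\item[\rm(b)] if $u\in C$ and $E(u,v)$, then $v\in C$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $v\in C$, let $t(v)$ be the least $t$ with $u_t=v$. Put $\parent(s)=s$,
and $\parent(v)=u_{t(v)-1}$ for $v\ne s$. The \emph{rank} of $v$ is the number of
$u\in C$ with $t(u)<t(v)$. Ranks are less than $n$, and only $s$ has rank $0$.
The parent of any $v\ne s$ is a neighbor of smaller rank. By induction on $j$,
the vertex $\parent^j(v)$ is $s$ or has rank less than $n-j$. Thus
$\parent^{n-1}(v),\dots,\parent(v),v$ is the required path.

(b) Let $g=f_\theta$ be given by Lemma~\ref{lem:descent}, let
$\epsilon=1/(2n^4)$, and put $\mu(u)=\max_vg(u,v)$. Any two pairs with the same
first coordinate are at most $n-1$ shifts apart. So whenever $E(u,v)$ holds,
\begin{equation}\label{eq:lip}
  \mu(u)~\le~g(u,v)+(n-1)\epsilon~\le~g(v,u)+n\epsilon~\le~\mu(v)+n\epsilon .
\end{equation}
If $\mu(v)>0$, then some program ends at position $v$, and so $v\in C$ by
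Lemma~\ref{lem:run}(b). Since $g$ is a distribution on $n^2$ points, some $u^*$
has $\mu(u^*)\ge1/n^2$. In particular $u^*\in C$.

Suppose $u\in C$ and $E(u,v)$. By (a), there is a path of length $2n-1$ from
$u^*$ through $s$ and $u$ to $v$. Applying \eqref{eq:lip} along this path gives
\[
  \mu(v)~\ge~\frac1{n^2}-\frac{(2n-1)\,n}{2n^4}~>~0 .
\]
Hence $v\in C$.
\end{proof}

So $C$ is the component of $s$. The list $u_0,u_1,\dots$ can be generated while
storing only one program, one configuration and a counter up to $T$. This proves
Reingold's theorem.

\begin{theorem}[\cite{Rei}]
$\LL=\SL$.
\end{theorem}

\section{Formalization in \texorpdfstring{$\VL$}{VL}}\label{sec:VL}

\subsection{Preliminaries for bounded arithmetic}\label{sec:BA}

We use the two-sorted theories of~\cite{CN}. Their objects are numbers and
strings (finite sets of numbers). A $\Sigma^B_0$-formula has only bounded number
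quantifiers, and a $\Sigma^B_1$-formula may have bounded existential string
quantifiers in front. The base theory $\Vzero$ has comprehension and induction
for $\Sigma^B_0$-formulas. Relations, paths and families of paths are coded by
strings, and $Z^{[v]}$ denotes the $v$-th member of the family $Z$.

The theory $\VL$ is $\Vzero$ together with the following axiom, for $n\ge1$: if
each vertex in $[n]$ has exactly one $E$-successor in $[n]$, then there is an
$E$-path of length $n-1$ starting at $0$.

Let $\mathrm{Comp}(n,E,s,C,Z)$ be the $\Sigma^B_0$-formula which says that
$s\in C$ and that, for all $u,v<n$,
\begin{enumerate}
\item[(a)] if $v\in C$, then $Z^{[v]}$ is an $E$-path in $[n]$ of length $n-1$
from $s$ to $v$;
\item[(b)] if $u\in C$ and $E(u,v)$, then $v\in C$.
\end{enumerate}
The theory $\VSL$ is $\Vzero$ together with the following axiom, for $n\ge1$: if
$E$ is reflexive and symmetric on $[n]$, then
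$\exists C\,\exists Z\,\mathrm{Comp}(n,E,0,C,Z)$. In the notation
of~\cite{BDKKM}, $\mathrm{Comp}(a+1,E,0,C,Z)$ is
$\delta_{\mathrm{UCONN}}(a,E,C,Z)$.

Call a function \emph{definable} if it is $\Sigma^B_1$-definable in $\VL$. These
are exactly the logspace functions. Call a formula \emph{bounded} if it is
$\Sigma^B_0$ in the language with symbols for the definable functions. We use two
standard facts \cite[Chapters III, V and IX]{CN}.
\begin{enumerate}
\item[(F1)] Adding these symbols with their definitions is conservative over
$\VL$. The extended theory proves comprehension, induction and minimization for
bounded formulas. A provably total, polynomially bounded number function whose
graph is a bounded formula is definable. So is a string function given by
comprehension on a bounded formula.
\item[(F2)] $\Vzero$ defines the relation $y=2^x$ and the bits of a number by
$\Sigma^B_0$-formulas, and proves their basic properties. Thus words of length
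$O(\log n)$ over a fixed alphabet are coded by numbers of size $n^{O(1)}$, and
length, entries and concatenation have their usual properties.
\end{enumerate}
We invoke the path axiom only through the following well-known lemma. Parameters
are allowed throughout.

\begin{lemma}\label{lem:iter}
If $\varphi$ is a definable map from $[M]$ to $[M]$, then
$(x,t)\mapsto\varphi^t(x)$ is definable, and $\VL$ proves $\varphi^0(x)=x$ and
$\varphi^{t+1}(x)=\varphi(\varphi^t(x))$ for $x<M$.
\end{lemma}

\begin{proof}
On $[M+t+1]$, send $0$ to $x+1$, send $y+1$ to $\varphi(y)+1$ for $y<M$, and fix
the other vertices. The axiom gives a path $z_0,\dots,z_{M+t}$ from $0$. Put
$\varphi^t(x)=z_{t+1}-1$. By induction on the index, any two such paths agree
where both are defined, even for different $t$. This gives uniqueness and both
equations.
\end{proof}

In particular, $\sum_{x<M}f(x)$ is definable for a definable number function
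$f$: iterate $(x,S)\mapsto(x+1,S+f(x))$, truncated at a polynomial bound.
Linearity, monotonicity, splitting of the range and interchange of two sums
follow by induction. Invariance under a definable bijection $\pi$ follows by
interchanging the sums in $\sum_x\sum_{y:\,y=\pi x}f(y)$. Counting is a special
case of summation. Signed integers are coded as differences of numbers.

\subsection{Formalizing the statement \texorpdfstring{$\LL=\SL$}{L=SL} in
\texorpdfstring{$\VL$}{VL}}

\begin{theorem}\label{thm:main}
There are definable functions $C=C(n,E,s)$ and $Z=Z(n,E,s)$ such that $\VL$
proves: if $E$ is reflexive and symmetric on $[n]$ and $s<n$, then
$\mathrm{Comp}(n,E,s,C,Z)$.
\end{theorem}

The proof is in the next subsection. By induction along a path, $\VL$ then proves
that there is a path from $s$ to $v$ if and only if $v\in C(n,E,s)$. So
undirected connectivity is, provably in $\VL$, a logspace predicate. The
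self-loops are harmless: our paths use them only to wait at $s$ at the start, and
this initial segment can be deleted.

The two notions of connectedness in~\cite{BDKKM} are therefore equivalent in
$\VL$. If every nonempty proper set of vertices has an outgoing edge, then
$C(n,E,s)=[n]$ for all $s$, and comprehension collects the strings $Z(n,E,s)$
into one family of paths between all pairs. The converse is again an induction
along a path.

\begin{theorem}\label{thm:equal}
$\VL=\VSL$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:equal} from Theorem~\ref{thm:main}]
Taking $s=0$ shows that $\VL$ proves the axiom of $\VSL$.

The inclusion $\VL\subseteq\VSL$ was known before~\cite{BDKKM}; we include a
proof for completeness. Argue in $\VSL$, and let a string code
$\varphi\colon[n]\to[n]$. On $[n]\times[n]$, join $(j,x)$ to $(j+1,\varphi(x))$
for $j<n-1$, and add self-loops. Call $j$ the \emph{layer} of $(j,x)$. By
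induction, the component of $(0,0)$ meets every layer. So the axiom supplies a
path from $(0,0)$ to layer $n-1$.

We claim that if a segment of this path begins and ends in layer $j$ and never
goes above it, then its endpoints are equal. Use induction on the length of the
segment, the lengths $0$ and $1$ being trivial. If an interior point lies in
layer $j$, split the segment there. Otherwise the second and the next-to-last
points lie in layer $j-1$, and are equal by the induction hypothesis. That vertex
has only one neighbor in layer $j$, which proves the claim.

Let $(j,z_j)$ be the first point of the path in layer $j$. By the claim, the
point just before $(j+1,z_{j+1})$ is $(j,z_j)$. Hence $z_0=0$ and
$z_{j+1}=\varphi(z_j)$, as the axiom of $\VL$ requires. Only
$\Sigma^B_0$-induction and comprehension were used.
\end{proof}

\subsection{Formalizing the proof of \texorpdfstring{$\LL=\SL$}{L=SL} in
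\texorpdfstring{$\VL$}{VL}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We go through Sections~\ref{sec:prelim} and~\ref{sec:proof} in $\VL$, with
$n,E,s$ as parameters. The sets $A$ and $D$, addition in $D$, and the map $h$ are
fixed finite tables. Since $2^k\le2^{50}(2n)^8$, fact (F2) lets us code states,
programs, shapes and configurations by numbers below a fixed polynomial in $n$.
The numbers $T_i$ and $T$ are polynomially bounded too. Quantifiers over all of
these objects are thus bounded number quantifiers.

\smallskip
\textbf{The first step} defines the graphs $X_i$. Algorithm~\ref{alg:step} uses
the action of a letter only at height $0$, where it is given explicitly. So
$\Step$ has a $\Sigma^B_0$ graph, and $\Step^t$ is definable by
Lemma~\ref{lem:iter}. We now \emph{define} $x\cdot a$, for $x\in V_i$, to be the
state of $\Step^{T_i}(x\mid a)$. For $i=0$ this agrees with the action in $X_0$.
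The recurrence \eqref{eq:zigzag} then has to be proved.

Let $\Phi(i)$ say that $x\cdot a\in V_i$ and
$\Step^{T_i}(x\mid a\,q)=(x\cdot a\mid q)$ for all $x\in V_i$, $a\in A$ and $q$
with $|a\,q|+8i\le17k$. This is a bounded formula, and $\Phi(0)$ holds. For
$i<k$, the derivation of \eqref{eq:run} in Lemma~\ref{lem:run} uses only
$\Phi(i)$. With $q$ empty, \eqref{eq:run} yields \eqref{eq:zigzag} at height
$i+1$. With $q$ arbitrary, it then yields $\Phi(i+1)$. So induction proves
Lemma~\ref{lem:run}(a) and \eqref{eq:zigzag} at all heights.

The statement that each letter acts bijectively on $V_i$ is also bounded. It
follows by induction on $i$, from the factorization of \eqref{eq:zigzag} into
three bijections. For a program $p$ with instructions $p_0,p_1,\dots$, define
$x_0\cdot p$ by iterating $(j,x)\mapsto(j+1,x\cdot p_j)$. The iterations for $p$
and $p\,c$ agree for $|p|$ steps, so $x_0\cdot(p\,c)=(x_0\cdot p)\cdot c$. The
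induction in Lemma~\ref{lem:run}(b) is now on a bounded formula.

\smallskip
\textbf{The second step} defines the distributions. If a shape $\theta$ has $d$
moves and $e$ pushes, then by induction on its length there are $|A|^d|D|^e$
programs of that shape. Define $f_\theta(x)$ to be the number of them with
$x_0\cdot p=x$, divided by $|A|^d|D|^e$. Interchanging two sums gives
$\sum_xf_\theta(x)=1$. Splitting the count according to the last instruction
gives \eqref{eq:shapes}.

Every vector in the proof arises from some $f_\theta$ by a constant number of
permutations, marginals and fixed linear combinations with dyadic coefficients.
Its entries are therefore definable integers of size $n^{O(1)}$, over a common
denominator $2^{O(k)}=n^{O(1)}$. The same holds for its squared norm and its
loss. After denominators are cleared, each equation or inequality between these
quantities is a bounded formula.

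\smallskip
\textbf{The third step} proves the inequalities. We use \eqref{eq:var} only for
the constants $m=4$, $m=|A|$ and $m=|D|$. In each coordinate it is then a fixed
polynomial identity. Likewise, \eqref{eq:sos} is one true polynomial identity,
with fixed rational coefficients, in the constant number $|D|$ of variables
$z(w)$. Once its denominators are cleared, any such identity follows from the
commutative ring laws, and so is provable in $\Vzero$. Thus $\VL$ does not have to
reason about characters or eigenvalues. They served only to find
\eqref{eq:sos} and to see that its coefficients $1-\kappa_\xi^2$ are nonnegative.

Summing over coordinates gives \eqref{eq:var}. Summing \eqref{eq:sos} over the
sets $\{x\}\times D$ shows that $K$ does not increase the squared norm on
$V_i\times D$. Definable permutations preserve the squared norm, by reindexing.
The proofs of Lemma~\ref{lem:flat} and Theorem~\ref{thm:halve} consist of a
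constant number of uses of these facts and of the laws for sums. So $\VL$ proves
Lemma~\ref{lem:flat} for $X_0$ and Theorem~\ref{thm:halve} for $X=X_i$, applied to
the vectors $f_\theta$, with $i<k$ and $\theta$ as free variables.

\smallskip
\textbf{The fourth step} performs the descent and builds the component. A shape
is a number, so \eqref{eq:descent} is a bounded formula in $j$. Induction on $j$
proves Lemma~\ref{lem:descent}.

Let $P$ be a polynomial bound on the codes of programs, and read any number that
codes no program as the empty program. For $p<P$ and $\tau\le T$, let
$u_{p(T+1)+\tau}$ be the position of $\Step^\tau(x_0\mid p)$. The set $C$ is then
given by comprehension, $t(v)$ and $\parent(v)$ by minimization, the rank by
counting, and $\parent^j(v)$ by Lemma~\ref{lem:iter}. Comprehension gives the
string $Z$ in which the $j$-th vertex of $Z^{[v]}$ is $\parent^{n-1-j}(v)$, for
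$v\in C$ and $j<n$. By (F1), $C$ and $Z$ are definable functions of $n,E,s$.

Finally, the maximum $\mu(u)$ is definable by minimization. The proof of
Theorem~\ref{thm:component} uses induction along the chain of parents, along a
sequence of shifts, and along a path read from $Z$. In each case the formula is
bounded. So $\VL$ proves Theorem~\ref{thm:component}, with the paths supplied by
$Z$. This is $\mathrm{Comp}(n,E,s,C,Z)$.
\end{proof}

\end{document}
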